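# A short proof that generalized Szegő projectors have zero residual trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutet de Monvel proved that the residual trace of a generalized Szegő projector vanishes. In particular, Hirachi's logarithmic invariant is always zero. We give a direct proof that uses no topology and no module theory. Modulo commutators, the projector equals an explicit Pfaffian, and Taylor's formula shows that this Pfaffian has an integrable symbol.

## 1. Introduction

Let $X$ be a manifold of dimension $d$. Let $\Sigma\subset T^\bullet X=T^*X\setminus0$ be a conic symplectic submanifold of dimension $2n$ with compact base.

A Fourier integral operator with complex phase and classical amplitude is *adapted* (to the identity of $\Sigma$) if its canonical relation $\mathcal C$ is strictly positive with real part $\operatorname{diag}\Sigma$. Strict positivity means that, at real points, the Hermitian form $\frac1i\omega(\zeta,\bar\zeta)$ induced on $T\mathcal C$ by the symplectic form is nonnegative, with kernel the complexified tangent space of $\operatorname{diag}\Sigma$.

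A *generalized Szegő projector* is an elliptic adapted operator $S$ of degree $0$ with $S^2=S$ [4, 5]. It need not be self-adjoint. The *residual trace* of an adapted operator $B$ is
$$\operatorname{res}B=\operatorname{Res}_{s=0}\operatorname{Tr}B(s),$$
where $B(s)$ is a holomorphic family of degree $\deg B-s$ with $B(0)=B$ [4, 9].

**Theorem.** *Let $S$ be an adapted operator of degree $0$, scalar or matrix-valued, such that $S^2-S$ is smoothing. Then $\operatorname{res}S=0$.*

*In particular, every generalized Szegő projector has residual trace zero. If $\Sigma$ is the cone of a compact contact manifold, its logarithmic trace vanishes.*

### Previous results

Hirachi [10] showed that the logarithmic trace of the Szegő projector is a CR invariant. Boutet de Monvel extended it to a contact invariant and showed that it vanishes on the 3-sphere [3]. He then proved the vanishing for all generalized Szegő projectors [4]. Ponge [14] simplified the proofs of invariance, and refers to Boutet de Monvel for the vanishing. For the Sasakian case see also [13]. I know of no proof of the general theorem other than that of [4].

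The case $\Sigma=T^\bullet X$, with matrix coefficients, is Wodzicki's theorem that pseudodifferential projections have zero residue [17]. It is closely tied to the regularity of the eta function, proved by K-theory in [1, 8]. The more direct proof in odd dimensions in [16] also uses K-theory.

### What is new

The contribution of this paper is the proof. Beyond the calculus needed to define $S$ and $\operatorname{res}$, the proof in [4] uses:

1. a transfer of the Toeplitz algebra to a contact sphere by globally constructed Fourier integral operators;
2. a description of that algebra as the endomorphism ring of a module with a global finite locally free resolution;
3. a supertrace on such resolutions, and a theorem comparing it with the residual trace;
4. the stable triviality of complex vector bundles on odd spheres, which is Bott periodicity;
5. the explicit Szegő kernel of the sphere.

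None of these is used here. We stay on $X$ and write down an operator $W$ such that $W-S$ is a sum of commutators, by the binomial theorem (§3). A second-order Taylor expansion at each point of $\Sigma$ then shows that $W$ is too small to have a residue (§§4–5). The same argument proves Wodzicki's theorem in all dimensions.

Several of the devices have precedents. The way of writing the Liouville form in Lemma 1 is taken from [4]. The Grassmann trick in Lemma 2 is the one in Rosset's proof of the Amitsur–Levitzki identity [15]. Elliott, Natsume and Nest [6] trade a trace for a top-degree expression in commutators to prove the index theorem on $\mathbb R^d$. The rescaling in §4 is that of the Hermite calculus [2]. The counting in §5 is in the spirit of Getzler [7], whose method Ponge [14] suggested applying to these residues.

## 2. Conventions and standard facts

We work modulo smoothing operators. The kernel of $S$ is smooth outside a compact part of the diagonal. After cutting it off and doubling a compact domain, we may therefore assume that $X$ is closed.

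We identify functions with half-densities by fixing a positive density. Classical symbols may have homogeneous components of degrees in $\frac12\mathbb Z$. We write $\operatorname{Op}(b)=b(x,D)$ with $D=-i\partial$.

Facts (A)–(C) are the basic properties of adapted operators and their residue. They do not involve idempotency. The appendix derives them from the Melin–Sjöstrand calculus.

**(A) Products.** A product of adapted operators and classical pseudodifferential operators, with at least one adapted factor, is adapted. Its canonical relation is the composite of those of the adapted factors.

**(B) Symbols.** An adapted operator of degree $m$ is a pseudodifferential operator of order $m$ and type $(\frac12,\frac12)$. In any chart, its full symbol has order $-\infty$ off $\Sigma$. In a conic neighbourhood of a point of $\Sigma$ it equals, modulo $S^{-\infty}$,
$$b=e^{-q}a,\qquad q=dq=0\ \text{ on }\Sigma,\qquad \operatorname{Re}q\ge c|\xi|\rho^2 .$$
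Here $q$ is scalar and homogeneous of degree $1$, and $e^{-q}\in S^0_{1/2,1/2}$. The amplitude $a\sim\sum_{l\le m}a_l$ is classical, $c>0$, and $\rho$ is the distance from $(x,\xi/|\xi|)$ to $\Sigma$.

**(C) Residue.** We have $\operatorname{res}AB=\operatorname{res}BA$. Let $(\chi_\nu)$ be a partition of unity subordinate to charts, in which $B$ has full symbols $b_\nu$. Then $\operatorname{res}B$ is the coefficient of $r^{-1}$ in the expansion, as $r\to\infty$, of
$$I_B(r)=(2\pi)^{-d}\sum_\nu\int_{|\xi|=r}\chi_\nu(x)\operatorname{tr}b_\nu(x,\xi).$$
The measure is $dx$ times Euclidean surface measure.

**(D) Subprincipal symbols** [11, §§18.1, 18.5]. Consider scalar operators on half-densities with symbols $g_m+g_{m-1}+\cdots$. The subprincipal symbol $g_{m-1}-\frac1{2i}\partial_x\cdot\partial_\xi g_m$ is independent of the chart. If it vanishes for two operators, it vanishes for their commutator. (In the Weyl calculus, a commutator has only odd-order terms.)

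Let $\mathcal A$ be the span, modulo smoothing operators, of the products $SP_1SP_2\cdots SP_kS$ with $P_j$ classical. It is an algebra with unit $S$. By inserting factors $P_j=1$, we can give all terms of a sum the same length, and hence the same canonical relation. Thus every element of $\mathcal A$ is adapted, and $\operatorname{res}$ is a trace on $\mathcal A$.

## 3. A Pfaffian with the same residue as $S$

**Lemma 1.** *There are a symplectic vector space $(V,\Omega)$, of some dimension $2N$, and a smooth map $z:T^\bullet X\to V$, homogeneous of degree $\frac12$, such that*
$$\Omega(z,dz)=2\,\xi\cdot dx. \tag{1}$$

*Proof.* Choose $\mu>0$ homogeneous of degree $1$. By a partition of unity, $\xi\cdot dx$ is a finite sum $\mu\sum_j\alpha_j\,d\beta_j$, with $\alpha_j,\beta_j$ real and homogeneous of degree $0$. Let $V$ be a sum of standard symplectic planes, two for each $j$. Let $z$ have the components $\mu^{1/2}(\alpha_j,\beta_j)$ and $\mu^{1/2}(1,\alpha_j\beta_j)$. Then
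$$\Omega(z,dz)=\mu\sum_j\big(\alpha_j\,d\beta_j-\beta_j\,d\alpha_j+d(\alpha_j\beta_j)\big)=2\,\xi\cdot dx.\qquad\square$$

Differentiating (1) gives $z^*\Omega=d\xi\wedge dx$. So $dz$ is everywhere injective, with symplectic image.

For $v\in V$, let $Z_v$ be a scalar pseudodifferential operator of order $\frac12$ with principal symbol
$$f_v=\Omega(v,z).$$
We take its symbol expansion in integer steps and its subprincipal symbol equal to zero. By making the choice on a basis, we may assume that $Z_v$ is linear in $v$. Put
$$T_v=SZ_vS,\qquad R(u,v)=\Omega(u,v)S-i[T_u,T_v].$$

Regard $T$ as a 1-form and $R$ as a 2-form in the algebra $\mathcal A\otimes\Lambda V^*$, so that $R=S\Omega-iT^2$. Since $\Omega^N$ spans $\Lambda^{2N}V^*$, we can define the Pfaffian $W\in\mathcal A$ by
$$R^N=W\,\Omega^N. \tag{2}$$
This definition involves no choice of basis.

**Lemma 2.** *$W-S$ is a sum of commutators in $\mathcal A$. Hence $\operatorname{res}S=\operatorname{res}W$.*

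*Proof.* The element $S\Omega$ is central, so
$$R^N=S\Omega^N+\sum_{k=1}^N\binom Nk(-i)^k\,T^{2k}\,\Omega^{N-k}.$$
Write $2T^{2k}=T\cdot T^{2k-1}+T^{2k-1}\cdot T$. Both $T$ and $T^{2k-1}$ are forms of odd degree, so the coefficients of this expression are sums of commutators. $\square$

To estimate $W$ we use another expression for $R$. From $S^2=S$ we get $S[Z_u,S][Z_v,S]S=T_uT_v-SZ_uZ_vS$. Therefore
$$R(u,v)=S\Big(Q(u,v)-i\big[[Z_u,S],[Z_v,S]\big]\Big)S,\qquad Q(u,v)=\Omega(u,v)-i[Z_u,Z_v]. \tag{3}$$

## 4. Taylor expansion of operators at a covector

Fix any chart and any point $p\in\Sigma$ over it with $|\xi|=1$. After a translation, $p=(0,\xi_0)$. For $w=(y,\eta)\in\mathbb R^{2d}$ and $0<\varepsilon\le1$, put
$$b_\varepsilon(w)=b\big(\varepsilon y,\ \varepsilon^{-2}(\xi_0+\varepsilon\eta)\big).$$

If $g$ is homogeneous of degree $l$, then $g_\varepsilon(w)=\varepsilon^{-2l}g(p+\varepsilon w)$. Let $\hat g$ be the formal Laurent series in $\varepsilon$ obtained by Taylor expansion. Its coefficients are polynomials in $w$.

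For a symbol $b=e^{-q}a$ as in (B), the series $\hat q=\frac12q''(p)w\cdot w+O(\varepsilon)$ has no negative powers. So we may define
$$\hat a=\sum_l\hat a_l,\qquad \hat b=e^{-\hat q}\,\hat a,\qquad \hat B=\operatorname{Op}(\hat b),$$
where $\operatorname{Op}$ is applied to each coefficient. For a classical pseudodifferential operator we use the same definition with $q=0$. For formal series, $O(\varepsilon^k)$ means that all terms of lower order vanish.

**Lemma 3.** *The map $B\mapsto\hat B$ defines a homomorphism on the algebra generated by the adapted and the classical operators. It vanishes on smoothing operators.*

*Proof.* The reason is that the rescaling is a conjugation:
$$\operatorname{Op}(b_\varepsilon)=U_\varepsilon^{-1}\operatorname{Op}(b)\,U_\varepsilon,\qquad (U_\varepsilon\varphi)(x)=e^{i\xi_0\cdot x/\varepsilon^2}\varphi(x/\varepsilon).$$
Let $\chi$ be a cutoff in the chart, equal to $1$ near $0$, and let $b$ be the symbol of $\chi B\chi$. We check that $\hat B$ is the asymptotic expansion of $\operatorname{Op}(b_\varepsilon)$ on the Schwartz space $\mathcal S(\mathbb R^d)$.

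Let $c_\varepsilon$ be $b_\varepsilon$ minus the terms of $\hat b$ of order less than $K$. We claim that
$$|\partial_w^\alpha c_\varepsilon|\le C_\alpha\,\varepsilon^K\langle y\rangle^M\langle\eta\rangle^{M_\alpha},\qquad M\text{ independent of }\alpha. \tag{4}$$

Fix a small $\delta>0$. Where $|\varepsilon w|\le\delta$, all $w$-derivatives of $e^{-q_\varepsilon}$ are bounded, because $e^{-q}\in S^0_{1/2,1/2}$. Using $q_\varepsilon=\int_0^1(1-t)\,q''(p+t\varepsilon w)w\cdot w\,dt$ and the Leibniz rule, we obtain
$$\partial_w^\alpha\partial_\varepsilon^k\,e^{-q_\varepsilon}=O(\langle w\rangle^{3k}),\qquad \partial_w^\alpha\partial_\varepsilon^k\,a_l(p+\varepsilon w)=O(\langle w\rangle^{k}).$$
Taylor's formula in $\varepsilon$ gives (4) in this region. Setting $\varepsilon=0$ shows also that each coefficient of $\hat b$, with all its derivatives, is bounded by one fixed power of $\langle w\rangle$.

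For $\xi=\varepsilon^{-2}(\xi_0+\varepsilon\eta)$ we always have $C^{-1}\langle\eta\rangle^{-2}\le\varepsilon^2\langle\xi\rangle\le C\langle\eta\rangle$. The type $(\frac12,\frac12)$ estimates thus give $\partial_w^\alpha b_\varepsilon=O(\varepsilon^{-2m}\langle\eta\rangle^{M_\alpha})$. Where $|\varepsilon w|\ge\delta$, multiply this bound, and the bounds on the coefficients of $\hat b$, by a suitable power of $|\varepsilon w|/\delta\ge1$. This proves (4) everywhere.

By integration by parts in $\eta$, (4) implies that the operators $\varepsilon^{-K}\operatorname{Op}(c_\varepsilon)$ are equicontinuous on $\mathcal S$. Asymptotic expansions in this sense are unique, and they respect sums and products. Finally, the cutoff is harmless. By pseudolocality, $\chi B(1-\chi^2)B'\chi$ has a symbol of order $-\infty$ near $x=0$, so by the same estimates its expansion is zero. $\square$

## 5. The Pfaffian is small

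Keep $p$ fixed. By Euler's identity, $z(p)$ is twice the image of the radial vector under $dz_p$. It is therefore a nonzero element of the $2n$-dimensional space $dz_p(T_p\Sigma)$. Give each $v\in V$ a weight:
$$k(v)=\begin{cases}2&\text{if }v=z(p),\\ 1&\text{for all other }v\in dz_p(T_p\Sigma),\\ 0&\text{otherwise.}\end{cases}$$

**Lemma 4.** $[\hat Z_v,\hat S]=O(\varepsilon^{k(v)})$.

*Proof.* Let $e^{-q}a$ be the symbol of $S$. Since $S$ has degree $0$,
$$\hat S=\operatorname{Op}(\sigma),\qquad \sigma=\sigma_0+\varepsilon\sigma_1+\cdots,\qquad \sigma_0=a_0(p)\,e^{-\frac12q''(p)w\cdot w}.$$
Up to scalar constants, which commute with everything, the symbol of $\hat Z_v$ is
$$f_v'(p)w+\tfrac\varepsilon2f_v''(p)w\cdot w+O(\varepsilon^2). \tag{5}$$
This settles the case of weight $0$. For the other cases we use the exact formulas
$$[y_j,\operatorname{Op}\sigma]=i\operatorname{Op}(\partial_{\eta_j}\sigma),\qquad [D_j,\operatorname{Op}\sigma]=-i\operatorname{Op}(\partial_{y_j}\sigma),$$
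$$[y\cdot D,\operatorname{Op}\sigma]=i\operatorname{Op}\big((\eta\cdot\partial_\eta-y\cdot\partial_y)\sigma\big).$$

*Weight 1.* Let $v=dz_p(\tau)$ with $\tau=(\tau_x,\tau_\xi)\in T_p\Sigma$. Since $z^*\Omega=d\xi\wedge dx$, we have $f_v'(p)w=\tau_\xi\cdot y-\tau_x\cdot\eta$. The $\varepsilon^0$ term of the commutator is therefore $i\operatorname{Op}(\tau\cdot\partial_w\sigma_0)$. It vanishes, because $dq=0$ along $\Sigma$ implies $q''(p)\tau=0$.

*Weight 2.* Let $v=z(p)$ and $\gamma(t)=z(p+tw)$. By (1),
$$\Omega(\gamma,\dot\gamma)=2(\xi_0+t\eta)\cdot y,\qquad\text{and hence}\qquad\Omega(\gamma,\ddot\gamma)=2\,\eta\cdot y.$$
At $t=0$ these identities show that (5) equals $2\xi_0\cdot y+\varepsilon\,y\cdot\eta+O(\varepsilon^2)$. So, modulo $O(\varepsilon^2)$, the commutator is $i\operatorname{Op}(L\sigma)$, where
$$L=(2\xi_0+\varepsilon\eta)\cdot\partial_\eta-\varepsilon\,y\cdot\partial_y .$$
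For every function $b$, the chain rule gives $Lb_\varepsilon=-\varepsilon^2\partial_\varepsilon b_\varepsilon$. Applying this to $q$ and to each $a_l$, we get $L\sigma=-\varepsilon^2\partial_\varepsilon\sigma=O(\varepsilon^2)$. $\square$

**Lemma 5.** $\hat Q(u,v)=O(\varepsilon^{k(u)+k(v)})$.

*Proof.* For $p'$ near $p$, let $\Pi=\Pi_{p'}$ be the projection of $V$ along the image of $dz_{p'}$ onto its $\Omega$-orthogonal complement. It depends smoothly on $p'$.

We have $df_v=\Omega(v-\Pi v,dz)$ and $z^*\Omega=d\xi\wedge dx$. So $dz$ maps the Hamilton field of $f_v$ to $-(v-\Pi v)$, and $\{f_u,f_v\}=\Omega(u-\Pi u,v-\Pi v)$. The principal symbol of the order zero operator $Q(u,v)$ is thus
$$g=\Omega(u,v)-\{f_u,f_v\}=\Omega(\Pi u,\Pi v).$$

Next, $\Pi_{p'}v=O(|p'-p|^{k(v)})$. For weight $1$ this holds because $\Pi_pv=0$. For weight $2$, write
$$z(p)=z(p')+dz_{p'}(p-p')+O(|p'-p|^2),$$
and note that the first two terms lie in the image of $dz_{p'}$. Hence $g$ vanishes at $p$ to order at least $k=k(u)+k(v)$, where $k\le4$.

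By (D), the full symbol of $Q(u,v)$ is $g+\frac1{2i}\partial_x\cdot\partial_\xi g$ plus terms of degree at most $-2$. Its expansion is
$$g(p+\varepsilon w)+\frac{\varepsilon^2}{2i}(\partial_x\cdot\partial_\xi g)(p+\varepsilon w)+O(\varepsilon^4)=O(\varepsilon^k).\qquad\square$$

**Proof of the theorem.** By (3) and Lemmas 3–5,
$$\hat R(u,v)=O(\varepsilon^{k(u)+k(v)}).$$
Choose a basis $v_1,\dots,v_{2N}$ of $V$ such that $v_1=z(p)$ and $v_1,\dots,v_{2n}$ span $dz_p(T_p\Sigma)$. The weights of its elements add up to $2n+1$. By (2), $W$ is a linear combination of products of $N$ factors $R(v_i,v_j)$, in which each basis vector occurs exactly once. Therefore
$$\hat W=O(\varepsilon^{2n+1}). \tag{6}$$
The operator $W$ does not depend on the basis, so (6) holds in every chart and at every $p$.

Now let $e^{-q}a$ be a local symbol of $W$, as in (B). The series $e^{-\hat q}$ is invertible, so (6) gives $\hat a=O(\varepsilon^{2n+1})$. The Taylor term of degree $j$ of $a_l$ enters $\hat a$ as $\varepsilon^{j-2l}$ times a homogeneous polynomial of degree $j$ in $w$. Terms with different pairs $(j,l)$ therefore cannot cancel. It follows that, for $l\ge-n$, the function $a_l$ vanishes along $\Sigma$ to order at least $2n+1+2l$:
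$$|a_l|\le C|\xi|^l\rho^{2n+1+2l}=C|\xi|^{-n-\frac12}\big(|\xi|\rho^2\big)^{l+n+\frac12}.$$
The rest of $a$ is $O(|\xi|^{-n-1/2})$. Since $\operatorname{Re}q\ge c|\xi|\rho^2$, we obtain
$$|e^{-q}a|\le C|\xi|^{-n-\frac12}\,e^{-\frac c2|\xi|\rho^2}.$$
The cone $\Sigma$ has codimension $2(d-n)$ and compact base. Integrating over $|\xi|=r$ thus gives
$$I_W(r)=O\big(r^{d-1}\cdot r^{-n-\frac12}\cdot r^{-(d-n)}\big)=O(r^{-3/2}).$$
So $\operatorname{res}W=0$ by (C), and $\operatorname{res}S=0$ by Lemma 2.

In the contact case, the logarithmic trace is defined from the representation
$$S(x,y)=\int_1^\infty e^{-t\phi(x,y)}a(x,y,t)\,dt\quad\text{mod }C^\infty,\qquad \phi(x,x)=0,\quad a\sim\sum_k a_k(x,y)t^k .$$
It is the integral over the diagonal of the coefficient of $\log(1/\phi)$, namely $\int_Xa_{-1}(x,x)$. Inserting $t^{-s}$ gives a holomorphic family whose trace has exactly this residue at $s=0$. The logarithmic trace therefore equals $\operatorname{res}S=0$. $\blacksquare$

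## Appendix. Derivation of (A)–(C)

We use two basic theorems on Fourier integral operators with positive complex phase ([12]; see also [11, §§25.4–25.5]).

* *Composition.* A transversal composition of such operators is again one, associated with the composite relation. Degrees add, and amplitudes remain classical.
* *Change of phase.* Suppose that $(x,\eta)$ are coordinates on $\mathcal C=\{(x,\xi;y,\eta)\}$ near a real point. Then the operator is microlocally of the form $\varphi\mapsto(2\pi)^{-d}\iint e^{i(\psi(x,\eta)-y\cdot\eta)}a(x,\eta)\varphi(y)\,dy\,d\eta$. Here $\psi$ is a homogeneous generating function of $\mathcal C$ with $\operatorname{Im}\psi\ge0$, and $a$ is classical of order equal to the degree of the operator.

**(A).** Let $(\zeta_1,\zeta_2)\in T\mathcal C$ and $(\zeta_2,\zeta_3)\in T\mathcal C'$ at a real point. The Hermitian form on $(\zeta_1,\zeta_3)$ is the sum of the two nonnegative forms. It therefore vanishes only if $\zeta_1=\zeta_2=\zeta_3\in T\Sigma\otimes\mathbb C$. In particular, $\zeta_1=\zeta_3=0$ forces $\zeta_2=0$, which is transversality. The same observation shows that the composite is strictly positive, and its real part is $\operatorname{diag}\Sigma$. Composition with a classical operator does not change the relation.

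**(B).** The Hermitian form vanishes on any vector of $T\mathcal C$ with $\delta x=\delta\eta=0$. Such a vector is therefore diagonal, hence zero. So $(x,\eta)$ are coordinates on $\mathcal C$.

Write $\psi=x\cdot\eta+iq$. Then $\mathcal C$ is given by $\xi=\eta+iq_x$ and $y=x+iq_\eta$. It contains $\operatorname{diag}\Sigma$, so $dq=0$ on $\Sigma$, and $q=0$ there by Euler's identity. In these coordinates the Hermitian form has matrix $2\operatorname{Re}q''$. This matrix is thus positive definite transversally to $\Sigma$, which gives $\operatorname{Re}q\ge c|\eta|\rho^2$ near $\Sigma$. Together with $|q_x|\le C|\eta|\rho$ and $|q_\eta|\le C\rho$, this yields $e^{-q}\in S^0_{1/2,1/2}$. Away from the real points of $\mathcal C$, the operator is microlocally smoothing.

**(C).** Let $B(s)$ be a holomorphic family of degree $m-s$. For large $\operatorname{Re}s$, its trace is $\int_1^\infty I_{B(s)}(r)\,dr$ plus an entire function of $s$. By (B) and Laplace's method in the directions transverse to $\Sigma$,
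$$I_{B(s)}(r)\sim\sum_{j\ge0}c_j(s)\,r^{m+n-1-s-j/2},$$
locally uniformly in $s$, with $c_j$ holomorphic. So the trace continues meromorphically with simple poles. Its residue at $0$ is the coefficient of $r^{-1}$ in $I_{B(0)}$, and in particular depends only on $B(0)$. Finally, with $\Lambda=(1+\Delta)^{1/2}$, taking residues in $\operatorname{Tr}(AB\Lambda^{-s})=\operatorname{Tr}(B\Lambda^{-s}A)$ gives $\operatorname{res}AB=\operatorname{res}BA$.

## References

1. M. F. Atiyah, V. K. Patodi, I. M. Singer, *Spectral asymmetry and Riemannian geometry III*, Math. Proc. Cambridge Philos. Soc. 79 (1976), 71–99.
2. L. Boutet de Monvel, *Hypoelliptic operators with double characteristics and related pseudo-differential operators*, Comm. Pure Appl. Math. 27 (1974), 585–639.
3. L. Boutet de Monvel, *Logarithmic trace of Toeplitz projectors*, Math. Res. Lett. 12 (2005), 401–412; arXiv:math/0412252.
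4. L. Boutet de Monvel, *Vanishing of the logarithmic trace of generalized Szegö projectors*, arXiv:math/0604166 (2006).
5. L. Boutet de Monvel, V. Guillemin, *The Spectral Theory of Toeplitz Operators*, Ann. of Math. Studies 99, Princeton, 1981.
6. G. A. Elliott, T. Natsume, R. Nest, *The Atiyah–Singer index theorem as passage to the classical limit in quantum mechanics*, Comm. Math. Phys. 182 (1996), 505–533.
7. E. Getzler, *A short proof of the local Atiyah–Singer index theorem*, Topology 25 (1986), 111–117.
8. P. B. Gilkey, *The residue of the global η function at the origin*, Adv. Math. 40 (1981), 290–307.
9. V. Guillemin, *Residue traces for certain algebras of Fourier integral operators*, J. Funct. Anal. 115 (1993), 391–417.
10. K. Hirachi, *Logarithmic singularity of the Szegö kernel and a global invariant of strictly pseudoconvex domains*, Ann. of Math. 163 (2006), 499–515; arXiv:math/0309176.
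11. L. Hörmander, *The Analysis of Linear Partial Differential Operators III, IV*, Springer, 1985.
12. A. Melin, J. Sjöstrand, *Fourier integral operators with complex-valued phase functions*, Lecture Notes in Math. 459, Springer, 1975, 120–223.
13. M. Palmieri, W.-C. Shen, *Toeplitz coefficients and the Lu–Tian correspondence on Sasakian manifolds*, arXiv:2611.21343 (2026).
14. R. Ponge, *Noncommutative residue invariants for CR and contact manifolds*, J. Reine Angew. Math. 614 (2008), 117–151; arXiv:math/0510061.
15. S. Rosset, *A new proof of the Amitsur–Levitski identity*, Israel J. Math. 23 (1976), 187–188.
16. J. Seiler, A. Strohmaier, *On the noncommutative residue for projective pseudodifferential operators*, arXiv:1005.3953 (2010).
17. M. Wodzicki, *Local invariants of spectral asymmetry*, Invent. Math. 75 (1984), 143–177.
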